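\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem*{question}{Question}

\newcommand{\euD}{\mathfrak D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title[Valuation criterion]{A valuation criterion for normal basis generators in nonabelian extensions of local fields of characteristic $0$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $K$ be a complete local field of characteristic $0$, with perfect residue field of characteristic $p$ and absolute ramification index $e$. Let $L/K$ be a fully ramified Galois $p$-extension with group $G$. We give an explicit $k=O(1+\log_pe)$ such that, whenever $G/G^{p^k}$ is abelian, the valuation criterion for normal basis generators holds for $L/K$ if and only if it holds for the subextension with group $G/G^{p^k}$. In particular, if $K$ has no primitive $p$th root of unity, then every $\rho\in L$ with $v_L(\rho)\equiv -v_L(\euD_{L/K})-1\bmod[L:K]$ generates a normal basis. The ramification of $L/K$ is unrestricted, and the logarithmic growth of $k$ is necessary. For $e=1$ and $p\geq5$, the criterion holds whenever $G$ is powerful.
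\end{abstract}

\maketitle

A finite Galois extension $L/K$ with group $G$ is free of rank one over $K[G]$, by the Normal Basis Theorem. Byott and Elder \cite{BE} asked whether, for local fields, a generator can be recognized from its valuation alone. Let $K$ be a complete local field with perfect residue field of characteristic $p$. Then this is possible only when $L/K$ is a fully ramified $p$-extension, and only for the valuations
\begin{equation}\label{crit}
v_L(\rho)\equiv -v_L(\euD_{L/K})-1\bmod [L:K],
\end{equation}
where $\euD_{L/K}$ is the different \cite{elder}, \cite{dSFT}. We say that {\em the criterion holds} for such an extension if $K[G]\cdot\rho=L$ for every $\rho$ satisfying \eqref{crit}.

In characteristic $p$ the criterion always holds. This is due to Thomas \cite{thomas} for abelian $G$ and to Elder \cite{elder} in general, and Byott \cite{byott} extended it to Hopf--Galois extensions. Elder asked whether his theorem remains true in characteristic $0$, once allowance is made for extensions such as $K(\sqrt[p]{\pi_K})/K$. For abelian $G$ this was settled, apart from one case with $p=2$, by de Smit, Florence and Thomas \cite[Theorem 1.4]{dSFT}. Their answer is in terms of Kummer subextensions. In particular, the criterion holds for abelian $G$ when $K$ is regular (that is, has no primitive $p$th root of unity). The criterion also follows from the existence of a Galois scaffold \cite{BCE}, but that is a strong restriction on the ramification.

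We treat a class of nonabelian groups, over every $K$ of characteristic $0$ and with no condition on the ramification. Write $e=v_K(p)$, and write $G^{p^k}$ for the subgroup generated by the $p^k$th powers in $G$.

\begin{theorem}\label{main}
Let $K$ be a complete local field of characteristic $0$ with perfect residue field of characteristic $p$, and let $k$ be an integer with $p^k\geq(p^3e)^{20}$. Let $L/K$ be a finite, fully ramified, Galois $p$-extension whose group satisfies $[G,G]\subseteq G^{p^k}$, and let $L'$ be the fixed field of $G^{p^k}$. Then the criterion holds for $L/K$ if and only if it holds for the abelian extension $L'/K$. In particular, it holds for $L/K$ whenever $K$ is regular.

The size of $k$ is optimal up to a constant factor: For every odd $p$ and every $k\geq2$, the equivalence fails for some $L/K$ with $[G,G]\subseteq G^{p^k}$ and $e=(p-1)p^k$.
\end{theorem}

When $p\nmid e$ and the first ramification break is not too small, $k=2$ or even $k=1$ is enough.

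\begin{theorem}\label{tame}
Let $K$ be as above, with $p$ odd and $p\nmid e$. Let $L/K$ be a finite, fully ramified, Galois $p$-extension with group $G$ and smallest ramification break $b$. Assume that either
$$[G,G]\subseteq G^{p^2}\mbox{ and }b>\frac{e}{p-1},\qquad\mbox{or}\qquad
[G,G]\subseteq G^{p}\mbox{ and }b>\frac{(p+2)e}{2(p-1)}.$$
Then the criterion holds for $L/K$ if and only if $L$ contains no $p$th root of a prime element of $K$. In particular, if $e=1$ and $p\geq5$, the criterion holds whenever $G$ is powerful, that is, whenever $[G,G]\subseteq G^p$.
\end{theorem}

\begin{remark}
Every finite quotient of the congruence subgroup $1+p^kM_r(\Z_p)$, with $p^k\geq 3$, satisfies $[G,G]\subseteq G^{p^k}$. So the nilpotency class, the derived length and the character degrees of our groups are unbounded, and the theorems apply to all layers of suitable $p$-adic Lie towers. We do not obtain a classification for all $p$-groups.
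\end{remark}

For abelian $G$, the field $L$ has finitely many simple $K[G]$-submodules, and \cite{dSFT} examines each of them. For nonabelian $G$ there are in general infinitely many. We show that each one approximates a submodule of a $\Z_p$-extension closely enough to inherit a unit from it. The tools are the normalized traces of Tate \cite{tate} and the descent of cocycles due to Sen \cite{sen} (see also \cite{BC}). We need these with constants that depend only on $p$ and $e$, and so we prove the estimates below.

We use four known facts. A {\em unit} will mean an element of valuation $0$.

\begin{itemize}
\item[(F1)] Let $L/K$ be a fully ramified Galois $p$-extension. A $K$-subspace $W\subseteq L$ has a basis whose valuations are distinct modulo $[L:K]$. Its orthogonal complement under the trace form contains an element satisfying \eqref{crit} if and only if $W$ contains no unit. The criterion holds if and only if every simple $K[G]$-submodule of $L$ contains a unit \cite[Lemmas 3.1, 3.2, Proposition 1.2]{dSFT}. Hence the criterion passes to Galois subextensions.

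\item[(F2)] The upper breaks $u_1<u_2<\cdots$ of a fully ramified cyclic $p$-extension of $K$ are positive integers, and $u_1\leq pe/(p-1)$. If $u_i<e/(p-1)$, then $pu_i\leq u_{i+1}\leq pe/(p-1)$. Otherwise $u_{i+1}=u_i+e$ \cite{marshall}, \cite{miki}. A cyclic extension of degree $p$ has break $pe/(p-1)$ exactly when it is generated by a $p$th root of a prime element \cite[III \S2]{FV}.

\item[(F3)] If $\Omega$ is a finite extension of a fully ramified $\Z_p$-extension $K_\infty$ of $K$, then the traces of the integers of $\Omega$ include the maximal ideal of $K_\infty$ \cite[\S3.2 Proposition 9]{tate}.

\item[(F4)] If the residue field of $K$ is algebraically closed, then the norm maps between finite extensions of $K$ are surjective, and the maximal pro-$p$ quotient of the absolute Galois group of $K$ is free \cite[II \S3]{serre:gc}.
\end{itemize}

Let $E$ be the completion of the maximal unramified extension of $K(\mu_p)$. We work in an algebraic closure of $E$, with the valuation $v$ normalized by $v(p)=p-1$. Thus $v(\zeta-1)=p^{1-n}$ if $\zeta$ has order $p^n>1$. For $M/E$ finite, define the integer $\varepsilon(M)$ by $v(M^*)=\varepsilon(M)^{-1}\Z$. It is the number $e/(p-1)$ of (F2) for the field $M$, and $\varepsilon(E)$ divides $e$. Let $D$ be the least power of $p$ with $D\geq p^2e$, and put
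$$Q=D^4,\qquad F_n=E(\mu_{p^n}).$$

A {\em valuation} on a vector space is a function $v$ such that $p^{-v}$ is an ultrametric norm. For a linear map $f$, put $v(f)=\inf_{x\neq0}(v(fx)-v(x))$. A finite-dimensional valued space over $E$ has an orthogonal basis, so the infimum is attained on such a space. Every eigenvalue of an operator $f$ has valuation at least $v(f)$. We call $f$ a {\em dilation by $s$} if $v(fx)=v(x)+s$ for all $x$. In that case its eigenvalues have valuation exactly $s$.

\begin{lemma}\label{tower}
Let $M/E$ be finite, let $\varepsilon=\varepsilon(M)$, and let $\Delta\geq p^2\varepsilon$ be a power of $p$. Let $M_\infty/M$ be a $\Z_p$-extension with topological generator $\gamma$, layers $M_n$ and lower breaks $b_1<b_2<\cdots$. Put $d=\sup_i(p^i-b_i/\varepsilon)$. For a root of unity $\xi\in M$ of $p$-power order, put $M_{n,\xi}=\{x\in M_\infty:\gamma^{p^n}x=\xi x\}$.
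\begin{itemize}
\item[(a)] We have $0\leq d<\Delta$, and $d=p-b_1/\varepsilon$ if $b_1\geq\varepsilon$. On $M_n$,
$$v(\gamma^{p^i}-1)\geq b_{i+1}/(\varepsilon p^n)\geq(p^{i+1}-d)/p^n.$$
\item[(b)] $M_{n,\xi}$ is a line over $M_n$, and the $\gamma$-equivariant projection of $M_\infty$ onto it has valuation at least $-d/p^n$.
\item[(c)] If $\xi$ has order $p$, $i\leq n$ and $b_{i+1}>\varepsilon p^i$, then $\gamma^{p^i}-1$ is a dilation by $p^{i-n}$ on $M_{n,\xi}$.
\item[(d)] Let $R_n$ be the projection onto $M_n=M_{n,1}$. If $p^n\geq\Delta$, then $\gamma-1$ is bijective on $\ker R_n$, and $v((\gamma-1)^{-1}(1-R_n))\geq-2\Delta/p^n$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $s$ be the least index with $u_s\geq\varepsilon$. By (F2), either $s=1$ or $p^{s-2}\leq u_{s-1}<\varepsilon$. So $p^s\leq\Delta$. Since $b_{i+1}-b_i=p^i(u_{i+1}-u_i)$, (F2) also shows that $p^i-b_i/\varepsilon$ is constant for $i\geq s$, and is nonnegative for $i=1$. This gives the claims about $d$. The displayed inequality follows from the definition of the lower breaks.

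(b) The map $R_n$ is the normalized trace. If $\sigma$ generates $\Gal(M_{l+1}/M_l)$, then $\Tr_{M_{l+1}/M_l}\equiv(\sigma-1)^{p-1}\bmod p\Z[\sigma]$. So (a) gives
$$v(p^{-1}\Tr_{M_{l+1}/M_l})\geq-(p-1)d/p^{l+1}.$$
Summing over $l\geq n$ gives $v(R_n)\geq-d/p^n$. By Kummer theory $M_{n,\xi}=M_n\alpha$ for some $\alpha\neq0$, and the projection onto it is $x\mapsto\alpha R_n(x/\alpha)$.

(c) Put $\sigma=\gamma^{p^i}$ and $\beta=\sigma\alpha/\alpha\in M_n$. By (a), the operator $\sigma-1$ on $M_n\alpha$ differs from multiplication by $\beta-1$ by an operator of valuation greater than $p^{i-n}$. The eigenvalues of $\sigma$ have order $p^{n-i+1}$, so those of $\sigma-1$ have valuation $p^{i-n}$. Therefore $v(\beta-1)\leq p^{i-n}$. It follows that $\sigma-1$ is a dilation, necessarily by $p^{i-n}$.

(d) The kernel of $R_n$ is the direct sum of the $M_{l,\xi}$ with $l\geq n$ and $\xi$ of order $p$. By (a), we may apply (c) with $p^i=\Delta$. Since $\gamma-1$ divides $\gamma^\Delta-1$ in $\Z[\gamma]$, it is invertible on $M_{l,\xi}$, and its inverse has valuation at least $-\Delta/p^l$. Now use (b).
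\end{proof}

The roots of unity need not generate the ring of integers of $F_n$ over that of $E$. Nevertheless, a map that nearly commutes with them nearly commutes with all of $F_n$.

\begin{lemma}\label{comm}
Let $\zeta_n$ have order $p^n$, $n\geq1$, and put $\zeta_l=\zeta_n^{p^{n-l}}$.
\begin{itemize}
\item[(a)] If $n\geq2$, every $c\in F_n$ can be written as $\sum_{s=0}^{p-1}c_s\zeta_n^s$ with $c_s\in F_{n-1}$ and $v(c_s)\geq v(c)-D^3/p^n$. If $p^{n-1}\geq D$, then $[F_n:F_{n-1}]=p$.
\item[(b)] Let $X,Y$ be $F_n$-spaces, valued as $F_{n-1}$-spaces, on which $\zeta_n$ acts isometrically. Let $A\geq2D^3$ and $t\in\mathbb R$. Suppose that $f:X\to Y$ is $E$-linear, with $v(f)\geq t$ and $v(f\zeta_l-\zeta_lf)\geq t+A/p^l$ for $1\leq l\leq n$. Then
$$v(fc-cf)\geq t+v(c)+A/(2p^n)\quad\mbox{for all }c\in F_n.$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $q$ be the number of roots of unity of $p$-power order in $F_2$. Since $\varepsilon(F_2)\leq pe$, we have $q\leq p^2e\leq D$. The union of the $F_l$ is a $\Z_p$-extension of $F_2$, in which $F_l$ is the layer of degree $p^l/q$ when $p^l\geq q$. This proves the second claim. For the first we may assume $F_n\neq F_{n-1}$. Then $c_s=p^{-1}\Tr_{F_n/F_{n-1}}(c\zeta_n^{-s})$. If $n=2$, then $v(c)-v(c_s)\leq p-1$, which suffices. If $n\geq3$, Lemma \ref{tower}(b) with $\Delta=pD$ gives $v(c)-v(c_s)\leq pDq/p^{n-1}\leq D^3/p^n$.

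(b) Use induction on $n$, starting from $F_1=E$. With $c$ written as in (a),
$$fc-cf=\sum_s\bigl((fc_s-c_sf)\zeta_n^s+c_s(f\zeta_n^s-\zeta_n^sf)\bigr).$$
Since $A/(2p^{n-1})\geq A/p^n$, each term has valuation at least $t+v(c)+(A-D^3)/p^n$.
\end{proof}

The next two lemmas concern an arbitrary $\Z_p$-extension $E_\infty/E$, with topological generator $\gamma$ and layers $E_n$. Put $E'=E(\mu_Q)$. Restriction identifies $\Gal(E'E_\infty/E')$ with a subgroup of index at most $Q$ in $\Gal(E_\infty/E)$. So for each power $N\geq Q$ of $p$, the element $\gamma^N$ acts $E'$-linearly on $E'E_\infty$. Denote its fixed field by $E'_{(N)}$. Apply Lemma \ref{tower} with $M=E'$ and $\Delta=DQ$, and note that $DQ^2=D^9$. For powers $N,N'\geq D^9$ of $p$ we get
\begin{equation}\label{deg}
v(\gamma^{N'}-1)\geq(pN'-D^9)/N\geq N'/N\quad\mbox{on }E'_{(N)}.
\end{equation}
Also, for $\xi\in\mu_Q$ the $\xi$-eigenspace of $\gamma^N$ is a line over $E'_{(N)}$, and the component $x_\xi$ of any $x\in E'E_\infty$ in that eigenspace satisfies
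\begin{equation}\label{proj}
v(x_\xi)\geq v(x)-D^9/N.
\end{equation}
For a monic divisor $P\in E[T]$ of the $Q$th cyclotomic polynomial, put
$$X(P,N)=\{x\in E_\infty:P(\gamma^N)x=0\}.$$

\begin{lemma}\label{units}
If $N\geq D^{14}$ is a power of $p$ and $X(P,N)$ contains a unit, then so does $X(P,pN)$.
\end{lemma}

\begin{proof}
Put $\sigma=\gamma^N$, and write the unit as $y=\sum y_\xi$, summed over the roots $\xi$ of $P$. If $\sigma^px=\xi x$, then $\prod_{i=0}^{p-1}\sigma^ix$ lies in the $\xi$-eigenspace of $\sigma$. The norm from $E'_{(pN)}$ to $E'_{(N)}$ is surjective by (F4). So there are $x_\xi$ with
$$\sigma^px_\xi=\xi x_\xi,\qquad\prod_{i=0}^{p-1}\sigma^ix_\xi=y_\xi.$$
The group $\Gal(E'E_\infty/E_\infty)$ commutes with $\sigma$, acts freely on the roots of $P$, and satisfies $gy_\xi=y_{g\xi}$. Hence we can arrange that $gx_\xi=x_{g\xi}$. Then $x=\sum x_\xi$ lies in $X(P,pN)$.

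Since $x_\xi\in E'_{(pQN)}$, \eqref{deg} and \eqref{proj} give $v(x_\xi^p-y_\xi)\geq 1/(pQ)-D^9/N>0$. Moreover $v(x^p-\sum x_\xi^p)\geq v(p)-D^9/N>0$. So $v(x^p-y)>0$, and $x$ is a unit.
\end{proof}

Now let $\zeta$ have order $p^m\geq D^{13}$, let $N=p^m/Q$, and let $P$ be the minimal polynomial of $\zeta^N$ over $E$. By Lemma \ref{comm}(a), the minimal polynomial of $\zeta$ is $P(T^N)$. By the Normal Basis Theorem for $E_m/E$, the space $X(P,N)$ is therefore a line over $F_m$, for the action defined by $\zeta\cdot x=\gamma x$.

\begin{lemma}\label{line}
For nonzero $c\in F_m$ and $x\in X(P,N)$,
$$|v(c\cdot x)-v(c)-v(x)|\leq D^{14}/p^m.$$
\end{lemma}

\begin{proof}
Define $n$ by $p^n=p^m/D^9$, and put $\zeta_l=\zeta^{p^{m-l}}$. For a root $\xi$ of $P$, let $X_\xi$ be the $\xi$-eigenspace of $\gamma^N$ in $E'E_\infty$. It is an $F_n$-space on which $\zeta_l$ acts as $\gamma^{p^{m-l}}$ for $l\leq n$. The projection $X(P,N)\to X_\xi$ is $F_n$-linear.

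We claim, by induction on $l\leq n$, that each $c\in F_l^*$ acts on $X_\xi$ as a dilation by $v(c)$. This is clear for $l=1$. Assume it for $l-1$, and let $f$ be multiplication by a nonzero $a\in E'_{(N)}$. By \eqref{deg}, $v(f\zeta_j-\zeta_jf)\geq v(a)+Q/p^j$ for $j\leq l$. So Lemma \ref{comm}(b), with $A=Q$, gives
$$v\bigl(c\cdot(ax)-a(c\cdot x)\bigr)>v(c)+v(ax)\quad\mbox{for }0\neq x\in X_\xi.$$
The eigenvalues of the $E$-linear operator $c$ are conjugates of $c$, so its valuation $s$ as an operator is at most $v(c)$. Choose $x\neq0$ with $v(c\cdot x)=s+v(x)$. Then $v(c\cdot(ax))=s+v(ax)$ for every $a$. As $X_\xi$ is a line over $E'_{(N)}$, the operator $c$ is a dilation, and $s=v(c)$. This proves the claim.

With \eqref{proj} we get $v(c\cdot x)\geq v(c)+v(x)-D^{13}/p^m$ for $c\in F_n$ and $x\in X(P,N)$. By repeated use of Lemma \ref{comm}(a), any $c\in F_m$ is a sum of terms $c'\zeta^i$ with $c'\in F_n$ and $v(c')\geq v(c)-D^{12}/p^m$. Since $\zeta$ acts isometrically, $v(c\cdot x)\geq v(c)+v(x)-D^{14}/p^m$. The opposite inequality follows by applying this one to $c^{-1}$ and $c\cdot x$.
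\end{proof}

The hypothesis on $G$ enters through our last lemma, which says that $G$ acts on an irreducible representation nearly by scalars. Put $k'=k$ if $p$ is odd and $k'=k-1$ if $p=2$.

\begin{lemma}\label{group}
Let $G$ be a finite $p$-group of exponent $p^m$ with $[G,G]\subseteq G^{p^k}$, where $p^k\geq3$ and $m>k$. Let $V$ be a faithful, absolutely simple $F_m[G]$-module. Let $\tau\in G$ have order $p^m$, and let $\zeta$ be an eigenvalue of $\tau$ on $V$. Then $G^{p^{m-k}}$ is central, $\zeta$ has order $p^m$, and the rule
$$g^{p^{m-k'}}=\tau^{p^{m-k'}\bar\chi(g)}$$
defines a homomorphism $\bar\chi:G\to\Z/p^{k'}\Z$. Moreover the $F_m$-space $V$ has a valuation such that
$$v(g-\zeta^a)\geq\delta:=\tfrac12p^{k+1-m}\quad\mbox{whenever }a\equiv\bar\chi(g)\bmod p^{k'}.$$
\end{lemma}

\begin{proof}
The group $G$ is powerful. So $G^{p^i}$ consists of $p^i$th powers, and $G^{p^i}/G^{p^{i+1}}$ is killed by $p$ and central in $G/G^{p^{i+1}}$ \cite[Theorem 2.7]{DDMS}. It follows by induction that $[G^{p^i},G]\subseteq G^{p^{i+k}}$, because for $x\in G^{p^i}$ we then have $[x^p,g]\equiv[x,g]^p\equiv1\bmod G^{p^{i+k+1}}$. Hence $G^{p^{m-k}}$ is central and acts by scalars, and so $\zeta$ has order $p^m$. Also the $j$th term $C_j$ of the lower central series lies in $G^{p^{(j-1)k}}$.

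Give $g$ the weight $w(g)=j$ if $g\in C_j\setminus C_{j+1}$. For $g\in C_2$ put $\lambda_g=1$. For other $g$, let $\lambda_g$ be an eigenvalue of $g$, chosen to depend only on the conjugacy class. In both cases $g^{p^{m-k}}=\lambda_g^{p^{m-k}}$. Put $S_g=g-\lambda_g$, so that $S_1=0$. The eigenvalues of $S_g$ have valuation at least $2\delta$. If $g\in C_j$ with $j\geq2$, they have valuation at least $2\delta p^{(j-2)k}\geq j\delta$. So they always have valuation at least $w(g)\delta$.

By a word we mean a product $\omega=S_{g_1}\cdots S_{g_s}h$ with $s\geq0$, $g_i\neq1$ and $h\in G$. Its weight is $w(\omega)=\sum w(g_i)$. With $[g,h]=ghg^{-1}h^{-1}$, we have
$$hS_g=S_{hgh^{-1}}h,\qquad S_gS_h=S_hS_g+S_{[g,h]}hg.$$
Order the set $G$, and recall that $[C_i,C_j]\subseteq C_{i+j}$. Induction on $s$ shows that every word is a sum of words, of at least the same weight, in which $g_1\leq g_2\leq\cdots$. Let $v_0$ be any valuation on $V$. Each $S_g$ is diagonalizable, so $v_0(S_g^i)-iw(g)\delta$ is bounded below for $i\geq0$. Therefore $v_0(\omega)-w(\omega)\delta$ is bounded below on ordered words, and hence on all words. So
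$$v(x)=\inf_\omega\bigl(v_0(\omega x)-w(\omega)\delta\bigr)$$
is a valuation on $V$, and it satisfies $v(S_g)\geq\delta$ for all $g$.

Finally, an element $\lambda\in\mu_{p^m}$ satisfies $v(\lambda-1)\geq\delta$ exactly when $\lambda^{p^{m-k'}}=1$. Since $v(\lambda_{gh}-\lambda_g\lambda_h)\geq\delta$, the map $g\mapsto g^{p^{m-k'}}=\lambda_g^{p^{m-k'}}$ is a homomorphism onto $\mu_{p^{k'}}$. This gives $\bar\chi$, and $v(\lambda_g-\zeta^a)\geq\delta$ when $a\equiv\bar\chi(g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (F1), the criterion for $L/K$ implies the criterion for $L'/K$. Assume the latter, and let $W\subseteq L$ be a simple $K[G]$-module. We must find a unit in $W$. Note that $p^k\geq D^{20}$.

{\em Step 1: Reductions.} Our hypotheses pass to Galois subextensions, so we may assume that $G$ acts faithfully on $W$. Let $p^m$ be the exponent of $G$. If $m\leq k$, then $L=L'$ and we are done. So assume $m>k$.

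The ramification index of $E/K$ divides $p-1$. So $EL=E\otimes_KL$ has group $G$ over $E$, and $v(L^*)\cap v(E^*)=v(K^*)$. The valuations of the basis of $W$ in (F1) thus remain distinct modulo $v(E^*)$. It follows that $W$ contains a unit if $EW$ does.

The field $F=F_m$ splits $G$. The simple $F[G]$-submodules $V$ of $F\otimes_KW$ have conjugate characters, so all of them are faithful. As an $E[G]$-module, $F\otimes_KW$ is a direct sum of copies of $EW$. So for each $V$ there is a nonzero $E[G]$-linear map
$$\iota:V\longrightarrow EW.$$
Fix $\tau$ of order $p^m$. The homomorphism $\bar\chi$ of Lemma \ref{group} does not depend on $V$. By (F4) it lifts to a surjection $\chi$ from the absolute Galois group of $E$ onto $\Z_p$. Let $E_\infty/E$ be the resulting $\Z_p$-extension, with generator $\gamma$ such that $\chi(\gamma)=1$.

{\em Step 2: Descent to $E_\infty$.} Fix $V$ and $\iota$, and take $\zeta$ and the valuation on $V$ from Lemma \ref{group}. After adding a constant to that valuation, we have $v(\iota)=0$. Put $\Omega=LE_\infty$ and $H=\Gal(\Omega/E_\infty)$. Then $T(g)=\zeta^{-\chi(g)}g$ defines a representation of $\Gal(\Omega/E)$ on $V$, with open kernel and with $v(T(g)-1)\geq\delta$.

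For $E\subseteq M\subseteq\Omega$, give the algebra $\cA(M)=\operatorname{End}_F(V)\otimes_EM$ the tensor product valuation. The Galois group acts isometrically on $\cA(\Omega)$ through the second factor. This algebra acts on the right on $E$-linear maps $f:V\to\Omega$, by $f(a\otimes y)=y\,(f\circ a)$, and $v(fB)\geq v(f)+v(B)$. The element $\zeta=\zeta\otimes1$ is central. So for invertible $B\in\cA(\Omega)$, the map $f=\iota B$ satisfies
\begin{equation}\label{cocycle}
g\circ f=f\,\zeta^{\chi(g)}U_g,\quad\mbox{where }U_g=B^{-1}T(g)g(B).
\end{equation}
Here $U_{gh}=U_g\,g(U_h)$, and $U_g=1$ on an open subgroup.

Let $0<\delta_1<\delta$. By (F3) there is a $\theta\in\Omega$ with $\sum_{h\in H}h\theta=1$ and $v(\theta)\geq\delta_1-\delta$. Put $B_1=\sum_{h\in H}T(h)\otimes h\theta$. Then $v(B_1-1)\geq\delta_1$, and $T(h)h(B_1)=B_1$ for $h\in H$. So for $B=B_1$, the cocycle $U_g$ is trivial on $H$. It is therefore a cocycle of $\Gal(E_\infty/E)$ with values in $\cA(E_\infty)$, and $v(U_\gamma-1)\geq\delta_1$. By \eqref{cocycle}, $\iota B_1$ takes values in $E_\infty$.

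{\em Step 3: Descent to a lower layer.} Put
$$A=D^{16},\qquad p^j=p^m/D^{17},\qquad \kappa=2D/p^j=2D^{18}/p^m.$$
Since $\delta\geq D^{20}/p^m$, we may take $\delta_1>2\kappa$. Write $U_\gamma=1+u$, and choose $n\geq j$ with $u\in\cA(E_n)$. By Lemma \ref{tower}, the operators $R=R_j$ and $\Theta=(\gamma-1)^{-1}(1-R)$ on $\cA(E_n)$ have valuation at least $-\kappa$. Consider the map
$$Y\longmapsto\Theta\bigl(YR(Z)-Z\bigr),\quad\mbox{where }Z=u(1+\gamma Y).$$
It preserves the complete set $\{Y\in\ker R:v(Y)\geq\delta_1-\kappa\}$, and on that set it raises the valuation of differences by at least $\delta_1-2\kappa>0$. So it has a fixed point $Y$. As $R$ is right $\cA(E_j)$-linear, $YR(Z)\in\ker R$. Hence $\gamma Y-Y=YR(Z)-Z+R(Z)$, that is,
$$(1+u)\,\gamma(1+Y)=(1+Y)(1+R(Z)).$$
From now on take $B=B_1(1+Y)$ and $f=\iota B$ in \eqref{cocycle}. The new cocycle is still trivial on $H$, and now $U_\gamma=1+R(Z)$ lies in $\cA(E_j)$. Both $v(U_\gamma-1)$ and $v(f-\iota)$ are at least $\delta_1-\kappa\geq A/p^m$. In particular $v(f)=0$.

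Define an operator $\Phi$ on $\cA(E_j)$ by $\Phi(a)=U_\gamma\,\gamma(a)$. It has $p$-power order, and $\Phi^i(1)=U_{\gamma^i}$. On $E_j$ we have $v(\gamma-1)\geq1/(Dp^j)=A/p^m$ by Lemma \ref{tower}(a). So $v(\Phi-1)\geq A/p^m$.

Let $\Psi$ be any operator of $p$-power order with $s=v(\Psi-1)>0$. If $s\leq1$, the binomial theorem gives $v(\Psi^p-1)\geq ps$. If $s>1$, then all eigenvalues of $\Psi$ are $1$, and so $\Psi=1$. Applying this to the powers of $\Phi$ and using \eqref{cocycle}, we find that
\begin{equation}\label{scales}
v\bigl(\gamma^{p^{m-l}}f-f\zeta^{p^{m-l}}\bigr)\geq A/p^l\quad\mbox{for }1\leq l\leq m,
\end{equation}
and that the map on the left is zero when $p^l<A$. In particular $\gamma^Nf=f\zeta^N$ for $N=p^m/Q$. So $f$ takes values in $X=X(P_V,N)$, where $P_V$ is the minimal polynomial of $\zeta^N$ over $E$.

{\em Step 4: Approximation.} Put $\eta=D^{14}/p^m$, so that $A/p^m\geq16\eta$. We claim that
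\begin{equation}\label{approx}
\mbox{for every $y\in X$ there is a $w\in EW$ with }v(w-y)\geq v(y)+\eta.
\end{equation}
By Lemma \ref{line}, the $F$-line $X$ has a valuation as an $F$-space that differs from $v$ by at most $\eta$. For that valuation, \eqref{scales} allows us to apply Lemma \ref{comm}(b) to $f$ with $t=-\eta$. Returning to $v$, we get
$$v\bigl(f(cx)-c\cdot f(x)\bigr)\geq v(c)+v(x)+6\eta\quad\mbox{for }c\in F,\ x\in V.$$
Since $v(f-\iota)\geq16\eta$, the same holds with $\iota(cx)$ in place of $f(cx)$. Choose $x\neq0$ with $v(f(x))=v(x)$. Every $y\in X$ has the form $c\cdot f(x)$, and then $v(y)\leq v(c)+v(x)+\eta$ by Lemma \ref{line}. So $w=\iota(cx)$ satisfies \eqref{approx}.

{\em Step 5: The unit.} The element $\tau^N$ is central of order $Q$. Its minimal polynomial $P\in K[T]$ on $W$ divides the $Q$th cyclotomic polynomial. Let $L_0\subseteq L'$ be the fixed field of $\ker\bar\chi$. It is cyclic of degree $p^{k'}$ over $K$ and lies in $E_\infty$, and $\gamma$ acts on it as $\tau$. The kernel of $P(\tau^{p^{k'}/Q})$ on $L_0$ is a nonzero submodule of $L'$, and so it contains a unit. Thus $X(P,p^{k'}/Q)$ contains a unit. Since $p^{k'}/Q\geq D^{14}$, Lemma \ref{units} shows that $X(P,N)$ contains a unit $y$.

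Factor $P=\prod P_i$ into monic irreducible polynomials over $E$, and write $y=\sum y_i$ with $y_i\in X(P_i,N)$. By \eqref{proj}, $v(y_i)\geq-D^{13}/p^m>-\eta$. For each $i$ there is a simple submodule $V\subseteq F\otimes_KW$ on which $\tau^N$ acts as a root of $P_i$, and then $P_V=P_i$. So \eqref{approx} provides $w_i\in EW$ with $v(w_i-y_i)>0$. The sum of the $w_i$ is a unit in $EW$. This proves the equivalence. The assertion about regular $K$ follows from \cite[Theorem 1.4]{dSFT}.

{\em Step 6: The size of $k$.} Let $p$ be odd and $k\geq2$. Let $K$ be the completion of the maximal unramified extension of $\Q_p(\mu_{p^{k+1}})$, so that $e=(p-1)p^k$. In this step we use $v_K$. Put $r=\pi_K^{p-1}$, and let $M=K(\pi)$ with $\pi^p+r^p\pi=\pi_K$. Substituting $\pi+\pi_K^pY$ for $\pi$ in this equation and dividing by $\pi_K^{p^2}$ gives an equation that reduces to $Y^p+Y=0$. So $M/K$ is cyclic of degree $p$, with break $p^2-1$. Let $\sigma$ generate its group.

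Put $x=1+\pi$ and $a=N_{M/K}(x)=1+r^p+\pi_K$. Then $a\equiv x^p+r^px\bmod p$. If $\beta^p=a/x^p$, it follows that $(\beta-1-r)^p\equiv r^p(x^{1-p}-1)\bmod p$. Hence
\begin{equation}\label{beta}
v_K(\beta-1-r)=p-1+p^{-2}.
\end{equation}
In particular $a$ is not a $p$th power in $M$. We now use the classical Kummer construction of a nonabelian extension of degree $p^3$. Let $\alpha_1^p=\prod_{i=0}^{p-1}\sigma^i(x)^{-i}$, so that $\sigma(\alpha_1^p)=\alpha_1^p\,a/x^p$. Then $L_1=M(\sqrt[p]{a},\alpha_1)$ is Galois and nonabelian of degree $p^3$ over $K$. Its group has center and commutator subgroup $C=\Gal(L_1/M(\sqrt[p]{a}))$.

Let $\alpha_2$ be a $p^{k+1}$th root of a unit of $K$ that is not a $p$th power in $L_1$. Such a unit exists because the residue field is infinite. Put $\alpha=\alpha_1\alpha_2$, and let $L\subseteq L_1(\alpha_2)$ be the fixed field of the stabilizer of $\alpha$ in $C\times\Gal(K(\alpha_2)/K)$. Then $G=\Gal(L/K)$ is a central product of $\Gal(L_1/K)$ with a cyclic group of order $p^{k+1}$, and so $[G,G]\subseteq G^{p^k}$. The maximal abelian subextension of $L/K$ is $M(\sqrt[p]{a},\alpha_2^p)$. It is a Kummer extension generated by roots of units (for $M$, use (F2)). So its simple submodules are lines spanned by units, and the criterion holds for $L'/K$.

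On the other hand, $M\alpha$ is an eigenspace of $\Gal(L/M)$ in $L$, so $M\alpha=\epsilon L$ for an idempotent $\epsilon\in K[G]$. Extend $\sigma$ to $L_1(\alpha_2)$ so that it fixes $\alpha_2$. Then $\beta=\sigma\alpha/\alpha$ satisfies \eqref{beta}, and for $y\in M^*$,
$$(\sigma-1-r)(y\alpha)=y\alpha(\beta-1-r)+\beta\alpha(\sigma y-y).$$
Here $\alpha$ is a unit and $v_K(\sigma y-y)\geq v_K(y)+p-p^{-1}$. So the sum has valuation $v_K(y)+p-1+p^{-2}$, which is not an integer. Thus $\nu=(\sigma-1-r)\epsilon$ is nonzero, and $\nu L$ contains no unit. By (F1), some $\rho$ satisfying \eqref{crit} is orthogonal to $\nu L$. This $\rho$ is killed by the image of $\nu$ under $g\mapsto g^{-1}$, and so the criterion fails for $L/K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tame}]
A $p$th root of a prime element of $K$ that lies in $L$ generates a subextension of degree $p$, which is necessarily Galois. The root therefore spans a submodule with no unit, and the criterion fails.

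Assume that $L$ contains no such root. Let $k=2$ in the first case of the theorem and $k=1$ in the second. Let $W$ be a simple submodule. Passing to a Galois subextension does not decrease $b$, so we may assume that $G$ acts faithfully on $W$ and has exponent $p^m>1$. If $m>k$, we use the constructions of Steps 1 and 2 above, which need only $p^k\geq3$. If $m\leq k$, then $G$ is abelian and hence cyclic, with generator $\tau$. We then use the same constructions with $\bar\chi(\tau^i)=i\bmod p^m$, so that $T(g)=1$.

Apply Lemma \ref{tower} to $E_\infty/E$, with $\varepsilon=\varepsilon(E)$. The layer $E_1$ comes from a subextension of $L/K$ of degree $p$, whose break $u$ satisfies $b\leq u<pe/(p-1)$ by (F2). Since $E/K$ is tamely ramified, $b_1/\varepsilon=(p-1)u/e$. Our hypotheses now give
$$\varepsilon<b_1<p\varepsilon,\qquad d=p-b_1/\varepsilon,\qquad d+1<p^k/2.$$
Put $n=m-1$ and $N=p^n$. Then $v(\zeta-1)=1/N$ and $\delta=p^k/(2N)$, so we may take $\delta_1>(d+1)/N$ in Step 2. The map $f=\iota B_1:V\to E_\infty$ satisfies $v(f-\iota)\geq\delta_1$ and $v(\gamma f-f\zeta)\geq\delta_1$.

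The field $E_\infty$ is the direct sum of $E_n$ and the $E_{l,\xi}$ with $l\geq n$ and $\xi$ of order $p$. By Lemma \ref{tower}(b), each component $f'$ of $f$ satisfies
\begin{equation}\label{onestep}
v\bigl((\gamma-1)f'-f'(\zeta-1)\bigr)>1/N.
\end{equation}
Suppose $v(f')\leq0$. Then $v((\gamma-1)f')=v(f')+1/N$. But $v(\gamma-1)>1/N$ on $E_n$, and $\gamma-1$ is a dilation by $p^{-l}$ on $E_{l,\xi}$, by Lemma \ref{tower}(a),(c). So $f'$ takes values in some $E_{n,\xi}$. Iterating \eqref{onestep} gives $v((\gamma-1)^Nf'-f'(\zeta-1)^N)>1$. Since $(T-1)^N\equiv T^N-1\bmod p$ and $v(p)>1$, this forces $v(\xi-\zeta^N)>1$. So $\xi=\zeta^N$.

Only finitely many components are nonzero. So the component $f_0$ with values in $E_{n,\zeta^N}$ satisfies $v(f_0-\iota)>0$, and $v(f_0)=0$. Choose $x\neq0$ such that $\alpha=f_0(x)$ has valuation $v(x)$. By \eqref{onestep} and induction, $f_0((\zeta-1)^ix)$ has valuation $v(\alpha)+i/N$ for all $i\geq0$. The same is then true of $\iota((\zeta-1)^ix)\in EW$.

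The product $\prod_{i=0}^{N-1}\gamma^i\alpha$ is a Kummer generator of $E_1/E$. Since $b_1<p\varepsilon$, its valuation $Nv(\alpha)$ lies in $v(E^*)=\varepsilon^{-1}\Z$, by (F2). As $p\nmid\varepsilon$, there is an $i\geq0$ with $v(\alpha)+i/N\in\varepsilon^{-1}\Z$. So $EW$ contains a unit, and therefore so does $W$.

If $e=1$ and $p\geq5$, then $b\geq1>(p+2)/(2p-2)$. Also $K$ is regular, so $L$ contains no $p$th root of a prime element. This gives the last assertion.
\end{proof}

The earlier criteria of \cite{BE} and \cite{thomas} are phrased in terms of ramification breaks. The hypothesis of Theorem \ref{main} can also be guaranteed by the ramification filtration. Write $G^{(u)}$ for the ramification groups in upper numbering.

\begin{proposition}
Let $K$ be as in Theorem \ref{main}, let $L/K$ be a finite, fully ramified, Galois $p$-extension with group $G$, and let $k\geq1$. If $G/G^{(u)}$ is abelian for some $u>(k+3)e$, then $[G,G]\subseteq G^{p^k}$.
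\end{proposition}

\begin{remark}
So over a regular field the criterion holds for an arbitrary $p$-group $G$, provided that $[G,G]\subseteq G^{(u)}$ for some $u>(64+20\log_pe)e$. There is no upper bound on the breaks.
\end{remark}

\begin{proof}
Suppose that $G/G^{p^k}$ is not abelian. The upper numbering is compatible with quotients \cite[IV \S3]{serre:local}, so we may assume that $G^{p^k}=1$ and that $[G,G]$ has order $p$. Let $M$ be the fixed field of $[G,G]$. Applying (F2) to the cyclic subextensions of $M/K$, we see that its largest upper break $u_M$ is at most $pe/(p-1)+(k-1)e$. The break $t$ of $L/M$ is at most $[M:K]pe/(p-1)$. In terms of Herbrand functions, $[G,G]\subseteq G^{(u)}$ implies that
$$u\leq\varphi_{L/K}(t)=\varphi_{M/K}(t)\leq u_M+\frac{t}{[M:K]}\leq(k+3)e,$$
which is a contradiction.
\end{proof}

Theorem \ref{main} answers the following question when $G/G^{p^k}$ is abelian. We leave the general case open.

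\begin{question}
Given $K$, is there a $k$ such that the criterion holds for a fully ramified Galois $p$-extension $L/K$ as soon as it holds for the fixed field of $G^{p^k}$?
\end{question}

\end{document}
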